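\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand\Set[2]{\{\,#1\mid#2\,\}}
\newcommand{\defeq}{\mathrel{\mathop{:}}=}

\title[Residually finite simple torsion groups from a $3$-cycle]{Residually finite simple torsion groups from a single $3$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
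We give a short elementary proof of Schesler's theorem that each finitely generated residually finite torsion group $G$ is a subgroup of some finitely generated, residually finite simple torsion group $\Gamma$.
Our group $\Gamma$ is generated by $G$ and one element of order $3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal{FS}$ be the class of finite simple groups.
We call a group \emph{residually $\mathcal{FS}$}, or \emph{residually finite simple}, if each of its non-trivial elements survives in some quotient that belongs to $\mathcal{FS}$.
The interest in torsion groups with this property comes from Gromov's question~\cite{Gromov87} whether hyperbolic groups are residually finite, to which a negative answer has recently been announced~\cite{OpenAI26}.
Olshanskii and Osin proved that a positive answer would have settled the following problem, which they posed in~\cite[Problem 3.4]{OlshanskiiOsin08}.

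\begin{problem}\label{prob:intro}
Can a finitely generated torsion group be both infinite and residually $\mathcal{FS}$?
\end{problem}

Infinite finitely generated torsion groups that are residually finite have long been known, Grigorchuk's group~\cite{Grigorchuk80} being one example.
Problem~\ref{prob:intro} is therefore solved by the following embedding theorem of Schesler~\cite[Theorems 1.2 and 3.7]{Schesler24}.

\begin{theorem}[Schesler]\label{thm:main-intro}
Let $G$ be a finitely generated residually finite torsion group.
Then there is a finitely generated torsion group $\Gamma$ that contains $G$ and is residually $\mathcal{FS}$.
\end{theorem}

The proof in~\cite{Schesler24} lets $G$ act on a sequence of its finite quotients, each enlarged by a fixed point, and adjoins a sequence of transpositions to $G$.
It then has three main steps.
The resulting group is shown to be torsion by following the trajectory of a point along a long periodic word~\cite[Lemmas 2.4--2.7 and 3.1]{Schesler24}.
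Its symmetric quotients are turned into alternating ones by passing to a subgroup of finite index and discarding finitely many factors~\cite[Lemma 3.6]{Schesler24}.
To keep $G$ inside that subgroup, $G$ is embedded beforehand in a perfect torsion branch group, by a theorem of Kionke and Schesler~\cite[Theorem 1.1]{KionkeSchesler} that rests on a Baire category argument.
This description refers to the arXiv version~\cite{Schesler24}, the only one whose proof we have compared with ours.
The journal version~\cite{Schesler25} allows $G$ to be countable, see Remark~\ref{rem:countable}.

We will prove Theorem~\ref{thm:main-intro} without any of these three steps.
The idea is as follows.
In a product of symmetric groups, the elements that move a bounded number of points per coordinate form a normal torsion subgroup.
Adjoining such an element to a torsion group thus gives a torsion group, which replaces the first step.
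The other two steps only deal with odd permutations.
None occur if $G$ acts on two copies of each finite quotient and the transposition is replaced by a $3$-cycle.
All that we quote in the proof is the simplicity of the alternating groups and their standard generating set of $3$-cycles.

Each ingredient has a precedent.
The plan of adding a fixed point and adjoining one sequence of permutations is Schesler's.
Doubling the regular action to make it even, and then generating the alternating group by conjugates of $3$-cycles, is taken from Kionke and Schesler~\cite[Lemma 3.2]{KionkeSchesler}.
Our Lemma~\ref{lem:alternating} is a variant of their lemma with one $3$-cycle in place of $\Alt(5)$.
Adjoining a sequence of $3$-cycles in a product of alternating groups goes back to B.~H.~Neumann~\cite{Neumann37}, and bounded supports are the familiar reason why his groups are (locally finite)-by-cyclic.
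Versions of his construction with more general groups in place of the cyclic one appear in the work of Mimura~\cite[Section 4]{Mimura} and of Dogon, Levit, and Vigdorovich~\cite[Section 4]{DogonLevitVigdorovich}.
Our contribution is the observation that these elementary ingredients already yield Theorem~\ref{thm:main-intro}.

\section{Enlarging permutation groups}

\subsection{Preserving torsion}

Let $(\Omega_i)_{i \in I}$ be a non-empty family of finite sets and let $P \defeq \prod_{i \in I} \Sym(\Omega_i)$.

\begin{definition}\label{def:bounded}
For $\gamma = (\gamma_i)_{i \in I} \in P$ we put
\[
\norm{\gamma} \defeq \sup_{i \in I}\ \abs{\Set{x \in \Omega_i}{\gamma_i(x) \neq x}} \in \N_0 \cup \{\infty\}.
\]
The set of all $\gamma \in P$ with $\norm{\gamma} < \infty$ will be denoted by $B$.
\end{definition}

\begin{lemma}\label{lem:torsion}
The set $B$ is a normal subgroup of $P$.
If $G \leq P$ is a torsion group, then so is $BG$.
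\end{lemma}
\begin{proof}
The function $\norm{\cdot}$ is invariant under inversion and conjugation, and it satisfies $\norm{\gamma\delta} \leq \norm{\gamma} + \norm{\delta}$.
This gives the first claim.
Now let $\gamma = bg$ with $b \in B$ and $g \in G$, and let $m$ be the order of $g$.
Computing modulo $B$, we find $\gamma^m \in B$, so that $k \defeq \norm{\gamma^m}$ is finite.
Every coordinate of $\gamma^m$ moves at most $k$ points and therefore has order dividing $k!$.
Hence $\gamma^{m \cdot k!} = 1$.
\end{proof}

\subsection{Generating alternating groups}

Let $G$ be a group that acts transitively on a finite set $Y$ and let $p \in Y$.
We take a second copy $Y' = \Set{y'}{y \in Y}$ of the $G$-set $Y$ and a further point $q$ that is fixed by $G$, and we form the $G$-set
\[
\Omega(Y) \defeq Y \sqcup Y' \sqcup \{q\}.
\]

\begin{lemma}\label{lem:alternating}
The image of $G$ in $\Sym(\Omega(Y))$ and the $3$-cycle $(q,p,p')$ together generate $\Alt(\Omega(Y))$.
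\end{lemma}
\begin{proof}
Let $H$ be the group they generate.
Each $g \in G$ has the same sign on $Y$ as on $Y'$, so $H \leq \Alt(\Omega(Y))$.
By transitivity, $H$ contains the $G$-conjugate $(q,y,y')$ of $(q,p,p')$ for every $y \in Y$.
If $y \neq p$, then conjugating $(q,p,p')$ by $(q,y,y')$ and by its inverse produces $(y,p,p')$ and $(y',p,p')$.
Thus $H$ contains $(x,p,p')$ for all $x \in \Omega(Y) \setminus \{p,p'\}$, and these are the standard generators of $\Alt(\Omega(Y))$.
\end{proof}

\section{Embedding residually finite groups}

\subsection{The construction}

Let $G$ be a non-trivial residually finite group and let $(N_i)_{i \in I}$ be the family of all its proper normal subgroups of finite index.
Let $G$ act on $G/N_i$ by left translation and put $\Omega_i \defeq \Omega(G/N_i)$, with added fixed point $q_i$.
The action of $G$ on $\Omega_i$ has kernel $N_i$, and $\bigcap_{i \in I} N_i = 1$.
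We may therefore regard $G$ as a subgroup of $P = \prod_{i \in I} \Sym(\Omega_i)$.
We choose points $p_i \in G/N_i$ and define
\[
\tau \defeq \bigl((q_i,p_i,p_i')\bigr)_{i \in I} \in P
\qquad \text{and} \qquad
\Gamma \defeq \langle G, \tau \rangle \leq P.
\]
Since Theorem~\ref{thm:main-intro} is obvious for the trivial group, it is contained in the following.

\begin{theorem}\label{thm:main}
The group $\Gamma$ contains $G$ and is residually $\mathcal{FS}$.
It is finitely generated if $G$ is finitely generated, and it is torsion if $G$ is torsion.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:alternating}, the $i$-th coordinate projection maps $\Gamma$ onto $\Alt(\Omega_i)$.
This finite group is simple and non-abelian, because $\abs{\Omega_i} = 2\,[G:N_i] + 1 \geq 5$.
As every non-trivial element of $\Gamma$ has a non-trivial coordinate, $\Gamma$ is residually $\mathcal{FS}$.
By definition, $\Gamma$ contains $G$ and is generated by $\tau$ together with any generating set of $G$.
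Finally, $\norm{\tau} = 3$ gives $\Gamma \leq BG$.
So if $G$ is torsion, then $\Gamma$ is torsion by Lemma~\ref{lem:torsion}.
\end{proof}

\subsection{Further properties}

The proof of Theorem~\ref{thm:main-intro} is complete.
We close with three complements, none of which was used above.

\begin{proposition}\label{prop:structure}
If $G$ is infinite, then $\Gamma = L \rtimes G$ for a locally finite group $L$.
\end{proposition}
\begin{proof}
The normal subgroup $L \defeq \Gamma \cap B$ of $\Gamma$ contains $\tau$, so $\Gamma = LG$.
Let $1 \neq g \in G$.
As $G$ is infinite and residually finite, there are subgroups $N_i$ of arbitrarily large index with $g \notin N_i$.
For these, $g$ moves every point of $G/N_i$.
Hence $g \notin B$, and we obtain $L \cap G = 1$.

Now let $F = \langle b_1,\ldots,b_r \rangle \leq L$ and put $k \defeq \norm{b_1} + \dots + \norm{b_r}$.
The group $F$ moves at most $k$ points of each $\Omega_i$, so its elements are separated by homomorphisms $F \rightarrow \Sym(k)$.
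There are only finitely many such homomorphisms, and thus $F$ is finite.
\end{proof}

\begin{remark}\label{rem:growth}
Suppose that $G$ is a torsion group with a finite generating set $X$, and let $T(n)$ be the largest order of an element of $X$-length at most $n$.
For the group obtained by adjoining transpositions, \cite[Proposition 3.3]{Schesler24} bounds the orders of elements of length at most $n$ by $((n+1)T(n))!$.
Counting moved points gives almost the same bound for $\Gamma$.

Indeed, let $\gamma \in \Gamma$ have length at most $n$ with respect to $X \cup \{\tau\}$.
Since $\tau^3 = 1$, a shortest word for $\gamma$ has no two adjacent letters $\tau^{\pm 1}$.
Hence $\gamma = bg$, where $g \in G$ has $X$-length at most $n$ and $b$ is a product of at most $(n+1)/2$ conjugates of $\tau^{\pm 1}$ by elements of $G$.
In $\Omega_i$, the element $b$ moves at most $n+1$ points other than $q_i$.
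The $\langle g \rangle$-orbits of these points and of $q_i$ form a $\gamma$-invariant set with at most $M \defeq (n+1)T(n)+1$ elements, outside of which $\gamma$ acts as $g$.
So no cycle of $\gamma$ is longer than $M$, and $\gamma^{M!} = 1$.
\end{remark}

\begin{remark}\label{rem:countable}
Wilson~\cite{Wilson80} proved that every countable residually finite torsion group embeds in a $2$-generated residually finite torsion group.
Applying Theorem~\ref{thm:main} to the latter extends Theorem~\ref{thm:main-intro} to countable groups $G$, which is the form stated in~\cite{Schesler25}.
\end{remark}

\end{document}
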